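\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\cE}{\mathcal E}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\Wab}{W_{\alpha,\beta}}
\newcommand{\aD}{\alpha_{\Delta^n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\renewcommand{\qedsymbol}{QED}

\begin{document}

\title[Regular simplices from finitely many particles]
{Inertia, Tur\'an's bound, and regular simplices from finitely many particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ particles in $\R^n$ interact through the potential $|x|^\al/\al-|x|^\bt/\bt$. For a continuum of particles, mild repulsion and strong attraction are known to place equal masses on the vertices of a unit simplex. We prove that the simplex forms exactly at finite $N$, even when the particles cannot be shared equally. The ground states of $N$ identical particles are the most even distributions over the vertices of a unit $n$-simplex, for every $N$ and $n$, if and only if $\bt\ge2$ and $\al\bt\ge16$. Throughout the interior of the larger region where the continuum theorem holds, the simplex forms as soon as each particle is light enough, whether or not the masses are equal. We also find the threshold for an unbalanced simplex to be a local minimizer when $\bt=2$.

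The proofs rest on Tur\'an-type inequalities for symmetric matrices with unit diagonal and few positive eigenvalues.
\end{abstract}

\maketitle

\noindent\emph{Keywords: interacting particles, regular simplex, mild repulsion, power-law potentials, crystallization, Tur\'an's theorem, Witsenhausen's problem}

\noindent\emph{MSC2020 Classification: 70F45, 52C35, 49K21, 15A42}

\section{Introduction}

A system of $N$ particles in $\R^n$, with positions $x_i$ and masses $w_i>0$ summing to one, has interaction energy
\begin{equation}\label{energy}
\cE_W(\mu)=\iint W(x-y)\,d\mu(x)d\mu(y),\qquad \mu=\sum_{i=1}^N w_i\delta_{x_i}.
\end{equation}
We take $W$ to be the attractive-repulsive power law
\[
\Wab(x)=\frac{|x|^\al}{\al}-\frac{|x|^\bt}{\bt},\qquad \al>\bt>0,
\]
which is smallest on the unit sphere. A \emph{ground state} is a choice of positions minimizing \eqref{energy} for the given masses, and the particles are \emph{identical} if every $w_i=1/N$. In the \emph{continuum problem}, $\cE_W$ is minimized instead over all Borel probability measures.

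Lim and McCann \cite[Theorem 1.3]{LM} solved the continuum problem for each $\bt\ge2$ and all sufficiently large $\al$. Its minimizers are the measures giving mass $1/(n+1)$ to each vertex of a \emph{unit $n$-simplex}, meaning a regular simplex with $n+1$ vertices and edges of length one. We strengthen this theorem by proving it for every finite number of particles, and we determine exactly the exponents for which the stronger statement holds. The continuum theorem follows on letting $N\to\infty$.

The mildly repulsive range $\bt\ge2$ was studied earlier in \cite{BCLR,CFP}, and on the line in \cite{KKLS}. Davies, Lim and McCann \cite[Theorems 1.2 and 1.5]{DLM} later sharpened the result of \cite{LM} as follows. For each $\bt\ge2$ there is a threshold $\aD(\bt)\in[\bt,\max\{4,\bt\}]$ such that:
\begin{itemize}
\item[(i)] if $\al>\aD(\bt)$, the continuum minimizers are exactly the uniform measures $\nu$ on the vertices of unit $n$-simplices, and $\nu*\Wab$ attains its minimum exactly on $\spt\nu$;
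\item[(ii)] if $\bt<\al<\aD(\bt)$, no such measure is a minimizer;
\item[(iii)] $\aD(2)=4$ for $n\ge2$, and $\al_{\Delta^1}(2)=3$.
\end{itemize}
Davies \cite{D} gave further lower bounds on the threshold, and Lim and Seo \cite{LS} described the minimizers after a small diffusion is added.

These results identify the ground states of $N$ identical particles when $n+1$ divides $N$. Otherwise the continuum minimizer is not admissible. The leftover particles cost energy, and the system may recover some of it by distorting or abandoning the simplex. Convergence theorems such as those of \cite{CCH,CP} show only that ground states approach continuum minimizers. The one exact result for arbitrary $N$ and $n$ that we know concerns the limit $(\al,\bt)=(\infty,2)$, where one maximizes the sum of squared distances under a diameter constraint. Witsenhausen \cite{W} conjectured that the points are then spread as evenly as possible over the vertices of a regular simplex, and Benassi and Malagoli \cite{BM} proved it.

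Our starting point is that the matrix $(1-|x_i-x_j|^2)_{i,j}$ has unit diagonal and at most $n+1$ positive eigenvalues. We show that this restriction on its inertia plays the part of the bound on independent sets in Tur\'an's theorem. The results are phrased in the following terms.

\begin{definition}[Crystallization]
A configuration is \emph{simplicial} if every distance $|x_i-x_j|$ is $0$ or $1$, so that the particles lie on vertices of a unit $n$-simplex. It is \emph{balanced} if, in addition, the total masses $m_0,\dots,m_n\ge0$ at the vertices minimize $\sum m_k^2$ among all divisions of the particles into $n+1$ groups. The particles \emph{crystallize} if their ground states are exactly the balanced configurations.
\end{definition}

For identical particles, balance means that each vertex receives $\lfloor N/(n+1)\rfloor$ or $\lceil N/(n+1)\rceil$ of them. Our main theorem is the following.

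\begin{theorem}[Any number of particles crystallize precisely when $\al\bt\ge16$]\label{T:main}
Let $\al>\bt>0$. Then $N$ identical particles crystallize in $\R^n$ for all $N\ge1$ and $n\ge1$ if and only if
\[
\bt\ge2\qquad\text{and}\qquad \al\bt\ge16.
\]
If $\al\bt<16$, there is $K=K(\al,\bt)$ such that no simplicial configuration is a ground state when $n+2\le N\le2n-K$.
\end{theorem}

The hyperbola $\al\bt=16$ is invisible in the continuum problem. For $\bt=2$ and $4<\al<8$, say, the continuum minimizer is a simplex in every dimension, yet $n+2$ particles fail to form one when $n$ is large. The next theorem shows that crystallization returns once each vertex receives enough particles, their number being independent of the dimension. Set
\begin{equation}\label{kappa}
\kappa:=\frac{\bt\,2^{\al/2}-\al\,2^{\bt/2}}{\al-\bt}.
\end{equation}
The curve $\kappa=0$ is the high-dimensional limit of $\aD$ found in \cite{DLM}.

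\begin{theorem}[Crystallization with dimension-free occupation numbers]\label{T:free}
Let $\al>\bt\ge2$.
\begin{itemize}
\item[(a)] If $\kappa>0$, then $N$ identical particles crystallize whenever $N\ge(n+1)\max\{3,4/\kappa\}$.
\item[(b)] If $\kappa>0$, then particles of arbitrary masses crystallize whenever $\max_i w_i\le c\min\{1,\kappa^2\}/(n+1)$, where $c>0$ is an absolute constant.
\item[(c)] If $\kappa<0$ and $n$ is sufficiently large, then $q(n+1)+1$ identical particles fail to crystallize for every integer $q\ge1$.
\end{itemize}
\end{theorem}

In a fixed dimension, crystallization extends right up to the continuum threshold.

\begin{theorem}[Light particles crystallize above the continuum threshold]\label{T:light}
Fix $n\ge1$ and $\al>\bt\ge2$ with $\al\ne\aD(\bt)$. There is $\eta>0$ such that particles with $\max_i w_i\le\eta$ crystallize if and only if $\al>\aD(\bt)$.
\end{theorem}

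Its proof also evaluates the local threshold $\al^{loc}_{\Delta^n}$, about which Lim and McCann asked in \cite[Remark 1.5]{LM}, and which they bounded above by $2+\min\{n,2\}m_n^2/(m_0m_1)$. Here $d_\infty$ denotes the $\infty$-Wasserstein metric.

\begin{theorem}[The threshold for $d_\infty$-local minimality]\label{T:local}
Let $\al>\bt=2$, and let $\hat\mu$ give masses $0<m_0\le\dots\le m_n$ to the vertices of a unit $n$-simplex. Let $\lambda$ be the least eigenvalue of the matrix $(m_k\delta_{kl}+\sqrt{m_km_l})_{0\le k,l<n}$. If $\al>2+2m_n/\lambda$, then $\hat\mu$ is a $d_\infty$-local minimizer of the continuum problem, strict up to isometries. If $\al<2+2m_n/\lambda$, it is not a $d_\infty$-local minimizer.
\end{theorem}

The cases $n=1$ and $m_0=m_n$ are known \cite{KKLS,DLM}. Combining these results gives the rate at which the threshold for identical particles approaches its continuum value when $\bt=2$.

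\begin{corollary}[Order of the finite size correction]\label{C:rate}
Let $\al>\bt=2$ and $N=q(n+1)+r$, with integers $q\ge1$ and $1\le r\le n-1$. Then $N$ identical particles crystallize if $\al\ge4+16/q$, and do not if $\al<4+2/q$.
\end{corollary}

\begin{remark}[More general potentials]
Particles which crystallize for $\Wab$ also crystallize for any potential $W\ge\Wab$ that agrees with $\Wab$ at the origin and on the unit sphere. Take $(\al,\bt)=(8,2)$, and let $W(x)=-\frac38|x|^2$ for $|x|\le1$ and $W=+\infty$ elsewhere. Theorem \ref{T:main} then gives a short new proof of Witsenhausen's conjecture.
\end{remark}

\begin{remark}[Open questions]
We do not determine the threshold for each individual pair $(N,n)$, nor the value of $\aD(\bt)$, and the borderline cases of Theorems \ref{T:free}--\ref{T:local} are not treated. We also do not know whether $\bt\ge2$ and $\al\bt\ge16$ force crystallization for all masses, however heavy.
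\end{remark}

Section \ref{S:matrix} contains the matrix inequalities. Section \ref{S:identical} compares them with the power laws, and proves Theorem \ref{T:main} and parts (a) and (c) of Theorem \ref{T:free}. Section \ref{S:unequal} proves part (b) by a rounding argument. Section \ref{S:local} uses the second variation to obtain the remaining results and ends by recovering the theorem of \cite{LM}. Facts (i)--(iii) are used only for Theorem \ref{T:light}.

\section{Bounding the entries of a matrix by its inertia}\label{S:matrix}

Throughout the paper $d:=n+1$. We call a real symmetric $N\times N$ matrix \emph{admissible} if its diagonal entries equal one and it has at most $d$ positive eigenvalues, counted with multiplicity.

\begin{lemma}[Configurations give admissible matrices]\label{L:inertia}
For any $x_1,\dots,x_N\in\R^n$, the matrix $M_{ij}=1-|x_i-x_j|^2$ is admissible.
\end{lemma}

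\begin{proof}
For $\xi\in\R^N$,
\[
\xi\cdot M\xi=\Big(\sum\xi_i\Big)^2-2\Big(\sum\xi_i\Big)\Big(\sum\xi_i|x_i|^2\Big)+2\Big|\sum\xi_ix_i\Big|^2 .
\]
This vanishes on the subspace where $\sum\xi_i=0$ and $\sum\xi_ix_i=0$, whose codimension is at most $d$. Hence $M$ cannot be positive definite on a subspace of dimension $d+1$.
\end{proof}

The next lemma is the inequality of Fan and Hoffman \cite{FH}, with the rank replaced by the number of positive eigenvalues.

\begin{lemma}[Fan--Hoffman inequality for inertia]\label{L:FH}
Let $M$ be admissible, let $w_1,\dots,w_N>0$, and set $\sigma_i=\sum_jw_jM_{ij}^2$. Then $\sum_iw_i/\sigma_i\le d$.
\end{lemma}

\begin{proof}
The matrix $A_{ij}=\sqrt{w_iw_j}M_{ij}$ has the same inertia as $M$. Let $Q$ project orthogonally onto the span of its eigenvectors with positive eigenvalues. Then $AQ-A$ is positive semidefinite and $\sum_jQ_{ij}^2=Q_{ii}$, so
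\[
w_i=A_{ii}\le\sum_jA_{ij}Q_{ij}\le(w_i\sigma_i)^{1/2}Q_{ii}^{1/2}.
\]
Thus $w_i/\sigma_i\le Q_{ii}$, and we sum using $\tr Q\le d$.
\end{proof}

Write $N=qd+r$ with $0\le r<d$. The sum of the squared sizes of $d$ groups sharing $N$ objects as evenly as possible is
\[
T(N,d):=(d-r)q^2+r(q+1)^2=(2q+1)N-q(q+1)d.
\]
For $|u|\le1$ define
\[
\phi_1(u):=\frac{2u^2}{1+|u|},\qquad\qquad \phi_q(u):=\frac{(q+1)u^2}{q+u^2}\quad\text{for }q\ge2 .
\]

\begin{proposition}[Tur\'an's bound for admissible matrices]\label{P:Turan}
If $M$ is admissible, $|M_{ij}|\le1$ for all $i,j$, and $q=\lfloor N/d\rfloor\ge1$, then
\[
\sum_{i,j=1}^N\phi_q(M_{ij})\ge T(N,d).
\]
\end{proposition}

The case $q=1$ is the source of the constant $16$. Its proof tests $M$ against a spectral projection, following the use of tight frames in the kernel by Bukh and Cox \cite{BC} and Glazyrin and Park \cite{GP}. Those row-by-row estimates are refined here by exploiting the symmetry of $M$ and the size of the individual entries of the projection. The case $q\ge2$ is modelled on the Caro--Wei proof of Tur\'an's theorem \cite{AS}.

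\begin{proof}
\emph{Case $q=1$.} Since $T(N,d)=N+2(N-d)$, we must show
\begin{equation}\label{sparse}
\sum_{i\ne j}\frac{M_{ij}^2}{1+|M_{ij}|}\ge N-d.
\end{equation}
Let $P$ project orthogonally onto the span of the eigenvectors of $M$ with non-positive eigenvalues, and put $p_i=P_{ii}\in[0,1]$. Then
\[
\sum_ip_i\ge N-d,\qquad \sum_{j\ne i}P_{ij}^2=p_i-p_i^2,\qquad |P_{ij}|\le\frac{p_i+p_j}2 .
\]
As $MP$ is negative semidefinite, its diagonal entries $p_i+\sum_{j\ne i}M_{ij}P_{ij}$ are non-positive. Therefore
\begin{equation}\label{row}
\sum_{j\ne i}|M_{ij}P_{ij}|\ge p_i\qquad\text{for each }i.
\end{equation}
For $u,v\ge0$ the arithmetic-geometric mean inequality gives $u^2/(1+u)+v^2(1+u)\ge2uv$. Taking $u=|M_{ij}|$ and $v=|P_{ij}|$, we find
\[
\frac{M_{ij}^2}{1+|M_{ij}|}+P_{ij}^2\ge\big(2-|P_{ij}|\big)|M_{ij}P_{ij}|\ge\Big(2-\frac{p_i+p_j}2\Big)|M_{ij}P_{ij}|.
\]
Sum over ordered pairs $i\ne j$. By symmetry and \eqref{row},
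\[
\sum_{i\ne j}\frac{M_{ij}^2}{1+|M_{ij}|}+\sum_i(p_i-p_i^2)\ge\sum_i(2-p_i)\sum_{j\ne i}|M_{ij}P_{ij}|\ge\sum_i(2p_i-p_i^2).
\]
The quadratic terms cancel, and \eqref{sparse} follows.

\emph{Case $q\ge2$.} The function $G(v)=(q+1)v/(q+v)$ is concave on $[0,1]$, with $G(0)=0$ and $G(1)=1$. Fix $i$ and let $\sigma_i=\sum_jM_{ij}^2$. We claim
\begin{equation}\label{secant}
\sum_jG(M_{ij}^2)\ge2q+1-\frac{q(q+1)}{\sigma_i}=\sigma_i-\frac{(\sigma_i-q)(\sigma_i-q-1)}{\sigma_i}.
\end{equation}
If $\sigma_i\notin(q,q+1)$, this follows from $G(v)\ge v$. Otherwise, minimize the concave function $\sum_jG(v_j)$ over the polytope $\{v\in[0,1]^N:\sum_j v_j=\sigma_i\}$. The minimum occurs at a vertex, where $q$ coordinates equal one, another equals $\sigma_i-q$, and the rest vanish. Its value $q+G(\sigma_i-q)$ is the right side of \eqref{secant}. Now sum \eqref{secant} over $i$ and apply Lemma \ref{L:FH} with unit weights.
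\end{proof}

\section{Minimizing the energy of identical particles}\label{S:identical}

Put $a=\al/2$ and $b=\bt/2$, and normalize the potential by
\[
h(s):=1+\frac{b\,s^a-a\,s^b}{a-b},\qquad\text{so that}\qquad h(|x|^2)=1+\frac{\al\bt}{\al-\bt}\Wab(x).
\]
The function $h$ decreases on $[0,1]$ and increases to infinity on $[1,\infty)$, and
\[
h(0)=1,\qquad h(1)=h'(1)=0,\qquad h''(1)=ab,\qquad h(2)=1+\kappa.
\]
Minimizing $\cE_{\Wab}$ is equivalent to minimizing $E(\mu):=\iint h(|x-y|^2)\,d\mu(x)d\mu(y)$. For particles we write
\[
s_{ij}=|x_i-x_j|^2,\qquad V_i=\sum_jw_jh(s_{ij}),\qquad E=\sum_iw_iV_i .
\]
Ground states exist because $h$ is continuous and tends to infinity. A simplicial configuration has $E=\sum m_k^2\ge1/d$. Hence \emph{the particles crystallize as soon as every ground state is simplicial}. For identical particles, the balanced configurations have $N^2E=T(N,d)$.

We first record what is learned by moving one particle onto another, as in Zykov's symmetrization of graphs. The resulting diameter bound is the discrete analogue of \cite[Lemma 2.6]{CFP}.

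\begin{lemma}[Relocating one particle]\label{L:jump}
In a ground state, $h(s_{ij})\le1$ and $V_i\le E+w_i$ for all $i,j$. In particular, if $\kappa>0$ then every $s_{ij}<2$.
\end{lemma}

\begin{proof}
Moving particle $i$ to $x_j$ changes $E$ by $2w_i\big[V_j-V_i+w_i(1-h(s_{ij}))\big]$, so the bracket is non-negative. Adding the brackets for $(i,j)$ and $(j,i)$ gives $h(s_{ij})\le1$. Since $h\ge0$ we also have $V_i\le V_j+w_i$, which we average over $j$ with weights $w_j$.
\end{proof}

\begin{corollary}[A pointwise criterion for crystallization]\label{C:criterion}
Let $\kappa>0$ and $q=\lfloor N/d\rfloor\ge1$. If $h(1-u)>\phi_q(u)$ for all $u\in[-1,1)\setminus\{0\}$, then $N$ identical particles crystallize.
\end{corollary}

\begin{proof}
For a ground state, the matrix $M_{ij}=1-s_{ij}$ is admissible by Lemma \ref{L:inertia}, and its entries lie in $[-1,1]$ by Lemma \ref{L:jump}. Since $h(1-u)=\phi_q(u)$ at $u=0$ and $u=1$, Proposition \ref{P:Turan} gives
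\[
T(N,d)\ge N^2E=\sum_{i,j}h(1-M_{ij})\ge\sum_{i,j}\phi_q(M_{ij})\ge T(N,d).
\]
Equality forces every $M_{ij}\in\{0,1\}$, so the ground state is simplicial.
\end{proof}

To verify the criterion we use Descartes' rule of signs for real exponents \cite{J}: a non-zero combination of powers of $s$ has no more positive zeros, counted with multiplicity, than there are sign changes in its coefficients ordered by exponent. Pointwise comparison of normalized power laws is also the basis of the estimates in \cite{DLM}.

\begin{lemma}[Polynomial minorants]\label{L:minorant}
Let $a>b\ge1$.
\begin{itemize}
\item[(a)] If $ab\ge4$, then $h(1-u)\ge2u^2-\frac43u^3+\frac13u^4$ for $0\le u\le1$, and $h(1-u)\ge2u^2$ for $u\le0$.
\item[(b)] If $\kappa>0$ and $\ep=\frac12\min\{1,\kappa\}$, then $h(s)\ge(1-s)^2(1+\ep s)$ for $0\le s\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
By continuity we may assume $b>1$. In cases (a) and (b) respectively, consider
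\begin{align*}
f(s)&=h(s)-\frac{s^4-4s+3}3=\frac43s-\frac{a\,s^b}{a-b}+\frac{b\,s^a}{a-b}-\frac13s^4,\\
f(s)&=h(s)-(1-s)^2(1+\ep s)=(2-\ep)s-\frac{a\,s^b}{a-b}+\frac{b\,s^a}{a-b}-(1-2\ep)s^2-\ep s^3.
\end{align*}
In either case the lowest power has a positive coefficient, and at most one other coefficient is positive. So $f$ has at most three positive zeros, and $f(1)=f'(1)=0$ accounts for two. The function $g(s)=f(s)/(s-1)^2$ is therefore analytic on $(0,\infty)$ and positive near $0$, and it has at most one zero, which is simple. Consequently $g(s_1)\ge0$ implies $f\ge0$ on $[0,s_1]$.

In case (b), $g(2)=\kappa-2\ep\ge0$, which proves the claim. In case (a), $g(1)=(ab-4)/2\ge0$, and substituting $s=1-u$ gives the first inequality. For the second, let $s\ge1$ and $\theta=(a-b)/2$. Since $(a+b)/2\ge\sqrt{ab}\ge2$,
\[
h'(s)=ab\,s^{\frac{a+b}2-1}\,\frac{\sinh(\theta\log s)}{\theta}\ge4s\log s\ge4(s-1).
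\]
Integrating yields $h(s)\ge2(s-1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
\emph{Sufficiency.} Assume $b\ge1$ and $ab\ge4$. If $N\le d$, then $N^2E\ge N$, with equality exactly when all distances between distinct particles equal one. So let $q=\lfloor N/d\rfloor\ge1$. Lemma \ref{L:minorant}(a) gives $\kappa=h(2)-1\ge1$, and also $h(1-u)\ge2u^2>\phi_q(u)$ for $-1\le u<0$. For $0<u<1$,
\begin{align*}
2u^2-\tfrac43u^3+\tfrac13u^4-\phi_1(u)&=\frac{u^3(1-u)(2-u)}{3(1+u)}>0,\\
2u^2-\tfrac43u^3+\tfrac13u^4-\phi_2(u)&=\frac{u^2(1-u)^2(3-2u+u^2)}{3(2+u^2)}>0,
\end{align*}
while $\phi_q\le\phi_2$ for $q\ge2$. Thus Corollary \ref{C:criterion} applies.

\emph{Necessity of $\bt\ge2$.} If $\bt<2$, place three particles at $-\tau,\tau,1\in\R$. As $\tau\searrow0$,
\[
\sum_{i<j}h(s_{ij})=1-\frac a{a-b}(2\tau)^\bt+o(\tau^\bt),
\]
which is less than the balanced value $1$.

\emph{Necessity of $\al\bt\ge16$.} For $k\ge2$, take two regular simplices with $k$ vertices each and squared edge length $1+\frac1{2k-1}$, centered at the origin in orthogonal $(k-1)$-dimensional subspaces of $\R^{2k-2}$. All $2k$ vertices lie on the sphere of squared radius $\frac{k-1}{2k-1}<\frac12$, and vertices of different simplices have squared distance $1-\frac1{2k-1}$. With one particle at each, $\sum_{i\ne j}h(s_{ij})$ equals
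\[
S_k=2k(k-1)\,h\Big(1+\frac1{2k-1}\Big)+2k^2\,h\Big(1-\frac1{2k-1}\Big),
\]
which tends to $h''(1)/2=\al\bt/8$ as $k\to\infty$. If $\al\bt<16$, fix $k$ with $S_k<2$.

Suppose a set lies on a sphere of radius $R<1/\sqrt2$. In one more dimension, the point at height $\sqrt{1-R^2}$ above the center is at unit distance from the whole set, and the enlarged set lies on a sphere of radius $1/(2\sqrt{1-R^2})<1/\sqrt2$. Repeating this, we adjoin $n+2-2k$ points to our $2k$ vertices and arrive in $\R^n$. If $n+2\le N\le2n+4-2k$, put one particle at each of the $n+2$ points, and a second one at $N-n-2$ of the adjoined points. Then
\[
N^2E=N+2(N-n-2)+S_k<N+2(N-d)=T(N,d).
\]
The last assertion of the theorem follows with $K=2k-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:free}(a) and (c)]
In (a), $q=\lfloor N/d\rfloor$ satisfies $q\ge3$ and $q+1>4/\kappa$, so the constant of Lemma \ref{L:minorant}(b) obeys $\ep\ge2/(q+1)$. For $-1\le u<1$ we have
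\[
2(q+u^2)-(q+1)(1+u)=(1-u)(q-1-2u)>0.
\]
Hence, if also $u\ne0$,
\[
\phi_q(u)=u^2\Big(1+(1-u)\frac{1+u}{q+u^2}\Big)<u^2\big(1+\ep(1-u)\big)\le h(1-u),
\]
and Corollary \ref{C:criterion} applies.

For (c), put $q$ particles at each vertex $y_0,\dots,y_n$ of a unit simplex centered at the origin. Put the last particle at $-y_0$, a test point borrowed from \cite{DLM}. Then
\[
N^2E-T(N,d)=2q\Big[h\Big(\frac{2n}{n+1}\Big)+n\,h\Big(\frac{n-1}{n+1}\Big)-1\Big].
\]
The bracket is independent of $q$ and tends to $\kappa<0$ as $n\to\infty$.
\end{proof}

\section{Rounding configurations of unequal particles}\label{S:unequal}

For unequal masses, finding a balanced configuration is a number partitioning problem, and no formula replaces $T(N,d)$. We therefore convert an arbitrary configuration into a simplicial one and compare the two. The selection of clusters below resembles the rounding used for facility location in \cite{STA}.

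Write $t=1/d$, $\bar w=\max_iw_i$, and $w(S)=\sum_{j\in S}w_j$ for a set $S$ of particles.

\begin{proposition}[Rounding to a simplex]\label{P:round}
Let $0<\ep\le\frac12$ and $\bar w\le10^{-13}\ep^2t$. Given any positions in $\R^n$, set
\[
\sigma_i=\sum_jw_j(1-s_{ij})^2,\qquad \psi_i=\ep\sum_jw_js_{ij}(1-s_{ij})^2.
\]
Then the particles can be divided into $d$ groups whose masses satisfy $\sum_km_k^2\le\sum_iw_i(\sigma_i+\frac34\psi_i)$.
\end{proposition}

\begin{proof}
Let $F(x)=(x-t)^2/x$ and $e_i=F(\sigma_i)+\frac12\psi_i$. By Lemmas \ref{L:inertia} and \ref{L:FH}, $Z:=d-\sum_iw_i/\sigma_i$ is non-negative. Expanding $F$ gives
\[
\sum_iw_i\big(\sigma_i+\tfrac34\psi_i\big)=t+t^2Z+\sum_iw_ie_i+\tfrac14\sum_iw_i\psi_i.
\]
Since $\sum m_k^2=t+\sum(m_k-t)^2$ for any division into $d$ groups, our goal is
\begin{equation}\label{goal}
\sum_k(m_k-t)^2\le t^2Z+\sum_iw_ie_i+\tfrac14\sum_iw_i\psi_i.
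\end{equation}

\emph{Step 1: Good particles lie in clusters of mass close to $t$.}
Call $S$ a \emph{neighbourhood} of particle $i$ if it contains every particle within distance $\frac1{16}$ of $x_i$, and none farther away than $\frac12$. We have $1-(1-s)^2\le4s(1-s)^2$ for $s\le\frac14$, and $(1-s)^2\le256s(1-s)^2$ for $s\ge\frac1{256}$. So every such $S$ satisfies
\begin{equation}\label{near}
|w(S)-\sigma_i|\le256\,\psi_i/\ep.
\end{equation}
Put $\delta=10^{-8}\ep^2$, and call $i$ \emph{good} if $e_i\le\delta t$. In that case $\psi_i\le2\delta t$ and $|\sigma_i-t|\le2\sqrt\delta\,t$. By \eqref{near}, both $\sigma_i$ and $w(S)$ then lie within $\ep t/2000$ of $t$. On this interval $|F'|\le3\ep/2000$, so \eqref{near} also yields
\begin{equation}\label{good}
F(w(S))\le e_i\quad\text{and}\quad \tfrac t2\le w(S)\le2t
\end{equation}
for each neighbourhood $S$ of a good particle $i$.

Now let $i$ be good and $\frac18<|x_j-x_i|\le\frac12$. The particles within $\frac1{16}$ of $x_i$ have mass at least $t/2$, and their distances from $x_j$ lie in $[\frac1{16},\frac9{16}]$. At these distances $s(1-s)^2\ge\frac1{300}$. Therefore
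\begin{equation}\label{gap}
\psi_j\ge\ep t/600,\quad\text{and in particular $j$ is not good.}
\end{equation}

\emph{Step 2: Selecting the clusters.}
Among the good particles not yet covered, choose one with least $e_i$, and cover the set $A$ of all particles within distance $\frac14$ of $x_i$. Call $A$ a \emph{cluster} with center $i$, and repeat until every good particle is covered. The centers are more than $\frac14$ apart, hence more than $\frac12$ apart by \eqref{gap}. The clusters are thus disjoint, and the choice of $i$ ensures $e_j\ge e_i$ for all $j\in A$. By \eqref{good},
\[
(w(A)-t)^2=w(A)F(w(A))\le\sum_{j\in A}w_je_j.
\]
Let $J\ge0$ be the number of clusters and $L$ the set of uncovered particles. The right side of \eqref{goal} is then at least $\sum_A(w(A)-t)^2+X$, where
\[
X:=t^2Z+\sum_{j\in L}w_je_j+\tfrac14\sum_jw_j\psi_j.
\]

\emph{Step 3: Counting the clusters.}
We claim
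\begin{equation}\label{count}
t\,w(L)+t^2|J-d|\le10^4X/\delta.
\end{equation}
For $j\in L$ we have $e_j>\delta t$. Hence $t\,w(L)\le X/\delta$, and $t^2/\sigma_j\le F(\sigma_j)+2t\le3e_j/\delta$.

For $j$ in a cluster $A$ with center $i$, we have $\sigma_j\ge\frac9{16}w(A)\ge t/4$, and
\[
\Big|\frac1{\sigma_j}-\frac1{w(A)}\Big|\le\frac{2400\,\psi_j}{\ep t^2}.
\]
Indeed, if $|x_j-x_i|\le\frac18$, then $A$ is a neighbourhood of $j$ and \eqref{near} applies. Otherwise the left side is at most $4/t$ and \eqref{gap} applies. Multiply by $w_j$ and sum over all clusters. Recalling $d=Z+\sum_jw_j/\sigma_j$, we obtain
\[
t^2|J-d|\le t^2Z+\frac3\delta\sum_{j\in L}w_je_j+\frac{2400}\ep\sum_jw_j\psi_j\le\frac{9600X}\delta.
\]
This proves \eqref{count}.

\emph{Step 4: Forming $d$ groups.}
Start with the clusters as groups and $L$ as a pool, and follow the sum $D$ of $(\text{mass}-t)^2$ over the groups. Adding particle $j$ to a group of mass at most $t$, or removing it from one of mass at least $t$, raises $D$ by at most $w_j^2\le\bar ww_j$.

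If $J>d$, empty $J-d$ clusters into the pool and discard them. This does not raise $D$, and adds mass at most $2t(J-d)$ to the pool.

If $J<d$, create $d-J$ new groups in turn. Fill each one particle at a time until its mass lies in $(t-\bar w,t]$. The particles are taken from the pool or, if the pool is empty, from a group of mass exceeding $t$; such a group exists because the total mass is $dt$. The removals for one new group raise $D$ by at most $\bar wt$, and the finished group contributes at most $\bar w^2\le\bar wt$.

There are now $d$ groups. Add each particle left in the pool to a currently lightest group, whose mass is at most $t$. By \eqref{count} and the bound on $\bar w$, the final division satisfies
\[
D\le\sum_A(w(A)-t)^2+\bar w\big(w(L)+2t|J-d|\big)\le\sum_A(w(A)-t)^2+X .
\]
With Step 2, this gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:free}(b)]
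Take $c=10^{-14}$ and $\ep=\frac12\min\{1,\kappa\}$. Apply Proposition \ref{P:round} to a ground state, and compare that state with the configuration placing the $d$ groups on the vertices of a unit simplex. By Lemmas \ref{L:jump} and \ref{L:minorant}(b),
\[
\sum_iw_i(\sigma_i+\psi_i)\le E\le\sum_km_k^2\le\sum_iw_i\big(\sigma_i+\tfrac34\psi_i\big).
\]
So every $\psi_i$ vanishes, which means every $s_{ij}\in\{0,1\}$.
\end{proof}

\section{Identifying local minimizers and passing to the continuum}\label{S:local}

In this section $\al>\bt\ge2$, so $W=\Wab$ is of class $C^2$. Let $y_0,\dots,y_n$ be the vertices of a unit simplex, and let $\hat\mu=\sum m_k\delta_{y_k}$ be a probability measure with all $m_k>0$. The Hessian of $\hat\mu*W$ at $y_k$ is
\begin{equation}\label{Hessian}
H_k=\sum_lm_lD^2W(y_k-y_l)=
\begin{cases}(\al-\bt)A_k&\text{if }\bt>2,\\(\al-2)A_k-m_kI&\text{if }\bt=2,\end{cases}
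\end{equation}
where $A_k=\sum_{l\ne k}m_l(y_k-y_l)\otimes(y_k-y_l)$ is positive definite. Such Hessians are known to govern the stability of atomic equilibria \cite{FR,Si,SUB}. The next lemma follows the comparison of each cluster with its barycenter in \cite[Theorem 4.1]{LM}, but retains the exact quadratic term.

\begin{lemma}[Second variation near a simplex]\label{L:second}
There is a function $\omega(\rho)$, independent of the masses and tending to zero with $\rho$, having the following property. If $\mu=\sum m_k\nu_k$, where $\nu_k$ is a probability measure on $B_\rho(y_k)$ with barycenter $z_k$ and covariance matrix $\Sigma_k$, then
\begin{equation}\label{expansion}
\Big|\cE_W(\mu)-\cE_W\Big(\sum_km_k\delta_{z_k}\Big)-\sum_km_k\tr(H_k\Sigma_k)\Big|\le\omega(\rho)\sum_km_k\tr\Sigma_k.
\end{equation}
In particular, if $\rho<\frac12$ and every $H_k>\omega(\rho)I$, then $\cE_W(\mu)\ge\cE_W(\hat\mu)$, with equality only if $\mu$ is an isometric copy of $\hat\mu$.
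\end{lemma}

\begin{proof}
Let $\omega(\rho)$ be the largest operator norm of $D^2W(x)-D^2W(y_k-y_l)$, over all $k,l$ and $|x-(y_k-y_l)|\le2\rho$. For $x\in B_\rho(y_k)$ and $x'\in B_\rho(y_l)$, write $x-x'=z_k-z_l+v$. By Taylor's formula, $W(x-x')$ differs from
\[
W(z_k-z_l)+DW(z_k-z_l)\cdot v+\tfrac12\,v\cdot D^2W(y_k-y_l)v
\]
by at most $\frac12\omega(\rho)|v|^2$. Under $\nu_k\otimes\nu_l$, the vector $v$ has mean zero and covariance $\Sigma_k+\Sigma_l$. Integrating, and summing with weights $m_km_l$, gives \eqref{expansion}.

Because $W$ is smallest exactly on the unit sphere, $\cE_W(\sum m_k\delta_{z_k})\ge\cE_W(\hat\mu)$, with equality only when the $z_k$ are the vertices of a unit simplex. The last assertion follows, since equality there also forces each $\Sigma_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
The edges at $y_n$ have Gram matrix $\frac12(1+\delta_{kl})$, so $2A_n$ has the same eigenvalues as $(m_k\delta_{kl}+\sqrt{m_km_l})_{k,l<n}$. The reflection exchanging $y_k$ and $y_n$ carries $A_k$ to
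\[
A_n+(m_n-m_k)(y_n-y_k)\otimes(y_n-y_k)\ge A_n.
\]
By \eqref{Hessian}, the least eigenvalue among $H_0,\dots,H_n$ therefore belongs to $H_n$, and equals $\frac12(\al-2)\lambda-m_n$.

If it is positive, Lemma \ref{L:second} gives strict local minimality, because $d_\infty(\mu,\hat\mu)<\rho$ provides the required decomposition of $\mu$. If it is negative, let $\xi$ be a corresponding eigenvector, and move two equal portions of the mass at $y_n$ to $y_n\pm\tau\xi$. The barycenters are unchanged and $\Sigma_n$ is a positive multiple of $\xi\otimes\xi$. So \eqref{expansion} shows that the energy decreases for all small $\tau>0$.
\end{proof}

We note two special values:
\begin{equation}\label{lambda}
\lambda=2m_0\ \text{ if }n=1,\qquad\qquad \lambda=m_0\ \text{ if }n\ge2\text{ and }m_0=m_1.
\end{equation}
In the second case the matrix dominates $m_0I$, and $(1,-1,0,\dots,0)$ is an eigenvector with eigenvalue $m_0$.

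\begin{proof}[Proof of Corollary \ref{C:rate}]
A balanced configuration has $m_0=m_1=q/N$ and $m_n=(q+1)/N$, so $2+2m_n/\lambda=4+2/q$. Below this value, the perturbation in the last proof lowers the energy. It can be carried out with two of the $q+1$ particles at $y_n$, so the particles do not crystallize.

Suppose instead $\al\ge4+16/q$. If $q\le2$, Theorem \ref{T:main} applies. If $q\ge3$, note that $h''(s)=as^{a-2}\ge a$ on $[1,2]$. Hence $\kappa\ge a/2-1\ge4/q$, and Theorem \ref{T:free}(a) applies.
\end{proof}

The remaining proofs use random sampling. If the positions $x_i$ are drawn independently from a probability measure $\mu$, the expected value of the particle energy $E$ is
\begin{equation}\label{sampling}
\Big(1-\sum_iw_i^2\Big)E(\mu)+\sum_iw_i^2\le E(\mu)+\bar w.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:light}]
If $\al<\aD(\bt)$, fact (ii) provides $\mu$ with $E(\mu)<t$. For small $\bar w$, \eqref{sampling} then gives a configuration with less energy than any simplicial one.

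Now let $\al>\aD(\bt)$, and suppose the claim fails. Then there are ground states $\mu^p$, none of them simplicial, whose largest masses $\bar w^p$ tend to zero as $p\to\infty$. Sampling from a uniform measure on simplex vertices shows $E(\mu^p)\le t+\bar w^p$. By Lemma \ref{L:jump}, after translation all $\mu^p$ are supported in one ball. A subsequence therefore converges narrowly to some $\nu$ with $E(\nu)\le t$. By fact (i), $\nu$ is uniform on the vertices $y_0,\dots,y_n$ of a unit simplex.

The potentials $V^p(x)=\int h(|x-y|^2)\,d\mu^p(y)$ converge locally uniformly to that of $\nu$. By fact (i) again, the limit equals $t$ at the vertices and exceeds $t$ elsewhere. Lemma \ref{L:jump} gives $V^p\le t+2\bar w^p$ on $\spt\mu^p$. So for each fixed $\rho\in(0,\frac12)$, the measure $\mu^p$ is eventually supported in $\bigcup_kB_\rho(y_k)$, and the masses $m_k^p=\mu^p(B_\rho(y_k))$ tend to $t$.

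When all $m_k=t$, the matrices \eqref{Hessian} are positive definite. This is clear for $\bt>2$, and for $\bt=2$ it follows from \eqref{lambda} and fact (iii). Choosing $\rho$ small and then $p$ large, we conclude from Lemma \ref{L:second} that $\cE_W(\mu^p)>\cE_W(\sum m_k^p\delta_{y_k})$. The latter measure is a configuration of the same particles, contradicting the minimality of $\mu^p$.
\end{proof}

Finally, we show that Theorem \ref{T:main} contains the theorem of Lim and McCann. In the same way, Theorem \ref{T:free}(a) recovers the dimension-free range $\kappa>0$ of \cite{DLM}.

\begin{corollary}[Crystallization implies the continuum theorem]
Fix $n$ and $\al>\bt\ge2$, and suppose $N$ identical particles crystallize for infinitely many $N$. Then for every $\tilde\al>\al$, the continuum minimizers for $W_{\tilde\al,\bt}$ are exactly the uniform measures on the vertices of unit $n$-simplices.
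\end{corollary}

\begin{proof}
Letting $N\to\infty$ in \eqref{sampling} shows $E(\mu)\ge t$ for every probability measure $\mu$. Let $\tilde h$ and $\tilde E$ correspond to $(\tilde\al,\bt)$. The difference $\tilde h-h$ is a combination of three powers, with positive leading coefficient and a double zero at $s=1$. By Descartes' rule it is positive for $s\notin\{0,1\}$. Thus $\tilde E(\mu)\ge E(\mu)\ge t$. Equality holds throughout precisely when all distances in $\spt\mu$ are $0$ or $1$ and $\sum m_k^2=t$, that is, when $\mu$ gives mass $1/(n+1)$ to each vertex of a unit $n$-simplex.
\end{proof}

\end{document}
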